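\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{\bf Unconditionally bound-preserving discontinuous Galerkin methods of arbitrary order for compressible miscible displacement in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.4cm}
{\bf\small Abstract:}
{\small We construct discontinuous Galerkin (DG) methods of any order in space and time for compressible miscible displacement with any number of components, on unstructured meshes in any dimension. The main idea is to take as numerical concentration the pointwise projection of a piecewise polynomial onto the simplex of admissible states, and to insert this projected function into the Galerkin equations. For every time step size and every positive semidefinite diffusion tensor, the scheme has a solution, the concentrations lie in $[0,1]$ and sum to one at every point, and each component satisfies its balance law on each cell with local fluxes. For smooth solutions we prove an error bound $O(h^k+\tau^s)$ in the energy norm, where $k$ and $s$ are the degrees in space and time. The exact solution may touch the bounds and the diffusion may vanish. With a suitable pressure space, no relation between $h$ and $\tau$ is needed.}
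\end{minipage}
\end{center}

\section{Introduction}

Miscible displacement in porous media arises in oil recovery and in the transport of contaminants. We consider the compressible model of Douglas and Roberts \cite{DR} for $N\ge2$ components in a domain $\Omega\subset\mathbb R^m$ and for $0<t\le T$:
\begin{equation}\label{model}
\begin{aligned}
&d(c)p_t+\nabla\cdot\bu=q,\qquad \bu=-\lambda(x,c)\nabla p,\qquad d(c)=\phi\,z\cdot c,\\
&\phi(c_j)_t+\nabla\cdot(c_j\bu-\bD\nabla c_j)=q^+\tilde c_j-q^-c_j-\phi z_jc_jp_t,\qquad j=1,\dots,N.
\end{aligned}
\end{equation}
Here $p$ is the pressure, $\bu$ the Darcy velocity and $c=(c_1,\dots,c_N)$ the vector of concentrations. The data are the porosity $\phi(x)$, the mobility $\lambda$ (permeability over viscosity), the compressibility factors $z=(z_1,\dots,z_N)$, the flow rate $q$ with $q^\pm=\max\{\pm q,0\}$, and the injected concentrations $\tilde c$. The tensor $\bD=\bD(x,\bu)$ is symmetric and positive semidefinite. A standard choice is
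\begin{equation}\label{bear}
\bD=\phi\big(d_{mol}{\bf I}+d_{long}|\bu|{\bf E}+d_{tran}|\bu|({\bf I}-{\bf E})\big),\qquad {\bf E}=\bu\bu^T/|\bu|^2 .
\end{equation}
We impose $\bu\cdot\bn=\bD\nabla c_j\cdot\bn=0$ on $\partial\Omega$, and initial values $c_0$, $p_0$. Physical states lie in the simplex
$$\cS=\{c\in\mathbb R^N:\ c_j\ge0,\ c_1+\dots+c_N=1\}.$$
Outside $\cS$ the coefficient $d(c)$ can change sign, and the pressure equation is then ill-posed.

Error estimates for \eqref{model} with positive definite diffusion were proved for Galerkin and mixed methods in \cite{DR,CL} and for DG methods in \cite{YC,YGCY}. These methods do not preserve $\cS$. The first bound-preserving scheme is due to Guo and Yang \cite{GY}, who built on the work of Zhang and Shu \cite{ZS}. Their Theorems 3.1--3.4 treat two components and piecewise (bi)linear functions on rectangular meshes. They show that the cell averages of $\phi c_1$ stay within their bounds, provided that the time step satisfies convective and diffusive CFL conditions and a condition involving the computed $p_t$. Three problems are left open there: more components, higher order with proved accuracy, and implicit time stepping. Later, flux limiters were used to treat several components with high-order DG methods on triangles \cite{CXY} and with finite differences \cite{GLY}. Second-order schemes with implicit pressure were given in \cite{FGKY,IMPEC}. In all these schemes the concentration is explicit, so the time step is restricted. To our knowledge, no error estimate is known for any bound-preserving scheme for \eqref{model}.

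More is known for simpler equations. Variational inequalities give nodally bounded high-order solutions with error estimates \cite{BGPV,KS}, but in general they are not conservative. Recent projection methods keep the total mass. Shen and Wang \cite{SW} analyzed such a method for steady reaction-diffusion problems. Lee, Lee and Liu \cite{LLL} analyzed a cell average limiter for linear convection-diffusion equations with backward Euler time stepping. Wang, Xie and Fu \cite{WXF} proved error estimates, of order at most two, for incompressible miscible displacement with positive diffusion. In these three works the correction is global and does not respect the balance on each cell. Another approach is to write the solution as a smooth function of a polynomial latent variable \cite{BPS,FKM}. This is compatible with local conservation, but the exact latent variable is infinite where the solution touches a bound.

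In this paper we give a scheme for \eqref{model} with the following properties.
\begin{enumerate}
\item For all degrees $k,s\ge1$, all $N$ and $m$, every time step $\tau>0$ and every positive semidefinite $\bD$, the scheme has a solution. Every solution takes values in $\cS$ at all points of space and time, and satisfies the balance law of each component on each cell (Theorem \ref{thmBP}).
\item If the exact solution is smooth, every numerical solution converges at the rate $h^k+\tau^s$ (Theorem \ref{thmErr} and Corollary \ref{cor}). Components may vanish on arbitrary sets. The tensor $\bD$ may be any positive semidefinite field independent of $\bu$, including $\bD=0$, or the tensor \eqref{bear} with $d_{mol}>0$.
\end{enumerate}
This answers the three questions of \cite{GY}, by means of a different scheme whose transport step is implicit and nonlinear. The rate is that of best polynomial approximation in the energy norm. We do not claim that it is sharp in $L^2$.

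We set $c_h=P(w)$, where $w$ is a piecewise polynomial and $P$ is the projection onto $\cS$. Truncated polynomials occur in positive moment closures \cite{HM}, and truncation at the nodes, with a penalty on the removed part, is the idea of \cite{BGPV}. We truncate at every point. The removed part $w-c_h$ is then orthogonal to all derivatives of $c_h$, and it drops out of the energy estimate or has a good sign. The error analysis is a relative energy argument in the spirit of \cite{Daf}. When $\bD$ degenerates, the error in $p_t$ cannot be absorbed by diffusion. We remove it by adding a multiple of the pressure error to the concentration error.

Section \ref{sec2} defines the scheme. Section \ref{sec3} proves solvability, the bounds and the balance law. Section \ref{sec4} contains the error estimates, and Section \ref{sec5} some concluding remarks.

\section{The DG scheme}\label{sec2}

We begin with the assumptions and notation. The domain $\Omega$ is a bounded connected Lipschitz polytope. All data are Borel measurable, and $0<\phi_*\le\phi\le\phi^*$, $0<\lambda_*\le\lambda\le\lambda^*$, $z_j>0$. The mobility is Lipschitz in $c\in\cS$, uniformly in $x$. The rate $q$ is bounded, $\tilde c$ and $c_0$ take values in $\cS$, and $\bD(x,\bv)$ is bounded for bounded $\bv$. Thus $0<d_*\le d(c)\le d^*$ on $\cS$.

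We use a mesh $\Omega_h$ for the concentration and a mesh $\Omega_H$ for the flow, with maximal cell diameters $h$ and $H$. The two may coincide. Both are conforming meshes of simplices or of rectangular boxes. On boxes, degree means degree in each variable. Let $\Gamma_0$ be the set of interior faces of $\Omega_h$. A face $e$ has diameter $h_e$ and a unit normal $\bn_e$ pointing from its minus side to its plus side, and $[v]=v^+-v^-$, $\{v\}=\frac12(v^++v^-)$.

Let $t_n=n\tau$ and $I_n=(t_{n-1},t_n)$, with $T$ a multiple of $\tau$. We write $v^n=v(t_n^-)$ for $n\ge1$. The symbols $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_\infty$ refer to the current slab $\Omega\times I_n$, and $\langle\cdot,\cdot\rangle$ is the inner product on $\Gamma_0\times I_n$. The norm of $L^2(\Omega)$ is $\|\cdot\|_\Omega$, and $\|v\|_{\Omega,a}=\|a^{1/2}v\|_\Omega$. Derivatives are taken cell by cell, and products of $\mathbb R^N$-valued quantities are summed over the components.

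Fix $k,\ell,s\ge1$. On each slab we use the following spaces.
\begin{itemize}
\item $W_h$ consists of the discontinuous $\mathbb R^N$-valued functions of degree $k$ in $x$ and $s$ in $t$ on each $K\times I_n$, $K\in\Omega_h$. We denote by $W_h^1$ the set of those whose components sum to $1$.
\item $M_H$ consists of the polynomials of degree $s-1$ in $t$ with values in the continuous finite element space of degree $\ell$ on $\Omega_H$.
\item ${\bf U}_H$ consists of the polynomials of degree $s-1$ in $t$ with values in the Raviart--Thomas space of index $\ell$ on $\Omega_H$ with zero normal trace on $\partial\Omega$.
\end{itemize}
Let $\Pi_H$ be the $L^2$ projection onto discontinuous functions of degree $\ell$ in $x$ on $\Omega_H$ and degree $s-1$ in $t$. The divergence maps ${\bf U}_H$ onto the functions in the range of $\Pi_H$ with zero spatial mean \cite{BBF}. Let $\Pi$ be the spatial $L^2$ projection onto discontinuous functions of degree $k$ on $\Omega_h$, and fix $C_{tr}$ such that
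\begin{equation}\label{trace}
\sum_{e\in\Gamma_0}h_e\|\{\Pi{\bf f}\}\cdot\bn_e\|_{L^2(e)}^2\le C_{tr}\|{\bf f}\|_\Omega^2 .
\end{equation}
It can be chosen to depend only on $k$, $m$ and the shape regularity. For $\pi\in M_H$ with a given previous value $\pi^{n-1}$, the usual DG time derivative $\dot\pi\in M_H$ is defined at each $x$ by
$$\int_{I_n}\dot\pi\,\xi\,dt=\int_{I_n}\pi_t\,\xi\,dt+\big(\pi(t_{n-1}^+)-\pi^{n-1}\big)\xi(t_{n-1}^+)$$
for all polynomials $\xi(t)$ of degree $s-1$.

As in \cite{GY}, we take $p_t$ from the pressure equation and treat it as a source. The concentration equations become
\begin{equation}\label{noncons}
\phi c_t+\bu\cdot\nabla c+F(c;\bu)=\nabla\cdot(\bD\nabla c),
\end{equation}
where
$$F(c;\bu)=\beta(c)(q-\nabla\cdot\bu)+q^+(c-\tilde c),\qquad \beta_j(c)=c_j\Big(\frac{z_j}{z\cdot c}-1\Big).$$
Let $L_\beta$ be the Lipschitz constant of $\beta$ on $\cS$, and let $P:\mathbb R^N\to\cS$ be the Euclidean projection. If $N=2$ and $w_1+w_2=1$, then $P(w)_1=\min\{\max\{w_1,0\},1\}$.

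The scheme starts from $c_h^0=c_0$ and a finite element function $p_h^0$. If $s>1$, it also needs starting values $c_h^{-1},\dots,c_h^{1-s}$. One time step consists of four parts.

\medskip\noindent{\bf Step 1 (coefficients).} Let $\hat c$ be the image under $P$ of the polynomial of degree $s-1$ in $t$ that interpolates $c_h^{n-1},\dots,c_h^{n-s}$. On $I_n$ put
$$\lambda_h=\lambda(x,\hat c),\qquad d_h=d(c_h^{n-1})+T_\gamma\big(d(\hat c)-d(c_h^{n-1})\big).$$
Here $T_\gamma$ is the truncation to $[-\gamma,\gamma]$, and $\gamma>0$ is the constant of Lemma \ref{lemFlow}.

\medskip\noindent{\bf Step 2 (pressure).} Find $p_h\in M_H$ such that
\begin{equation}\label{scP}
(d_h\dot p_h,\xi)+(\lambda_h\nabla p_h,\nabla\xi)=(q,\xi)\qquad\forall\xi\in M_H.
\end{equation}

\noindent{\bf Step 3 (velocity).} Let $\bu_h\in{\bf U}_H$ be the field nearest in $L^2$ to $\bu^*=-\lambda_h\nabla p_h$ among those with
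\begin{equation}\label{scU}
\nabla\cdot\bu_h=\Pi_H(q-d_h\dot p_h).
\end{equation}
This is a flux equilibration in the sense of \cite{BS}. Then put $\bD_h=\bD(x,\bu_h)$, $\alpha=1+C_{tr}\|\bD_h\|_\infty$ and
$$L_n=L_\beta\|q-\nabla\cdot\bu_h\|_\infty+\|q\|_\infty,\qquad
\Lambda_n=\frac{4+2\|\nabla\cdot\bu_h\|_\infty+6L_n}{\phi_*},\qquad
\theta(t)=\frac1{1+\Lambda_n(t-t_{n-1})}.$$
Note that $L_n$ is a Lipschitz constant of $F(\cdot\,;\bu_h)$ on $\cS$.

\medskip\noindent{\bf Step 4 (concentration).} For $w\in W_h^1$ write
$$c_h=P(w),\qquad \nu=w-c_h .$$
Find $w\in W_h^1$ such that, for all $v\in\theta W_h$,
\begin{equation}\label{scC}
\cB(w,v):=A(c_h,v)+(F(c_h;\bu_h),v)+(\bD_h\nabla c_h,\nabla v)+\langle\hat\sigma,[v]\rangle+(\theta\nu,v-\bar v)=0 .
\end{equation}
Here $\bar v$ is the mean of $v$ over each $K\times I_n$, and $A$ is the upwind form
$$A(y,v)=(\phi y_t+\bu_h\cdot\nabla y,v)+\int_\Omega\phi\big(y(t_{n-1}^+)-y^{n-1}\big)\cdot v(t_{n-1}^+)\,dx+\big\langle|\bu_h\cdot\bn_e|(y^\downarrow-y^\uparrow),v^\downarrow\big\rangle,$$
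with upwind trace $y^\uparrow$ and downwind trace $y^\downarrow$. The diffusive flux is
\begin{equation}\label{flux}
\hat\sigma=\sigma+\Big(\frac\alpha{h_e}-\frac{\sigma\cdot[\nu]}{|[w]|^2+\epsilon_e^2}\Big)[w],\qquad
\sigma_j=\{\Pi(\bD_h\nabla c_{h,j})\}\cdot\bn_e,\qquad \epsilon_e=h_e^{2k+1}.
\end{equation}

\begin{remark}
If $w$ takes values in $\cS$, then $\nu=0$ and \eqref{scC} is a space-time upwind and incomplete interior penalty DG method with the weight $\theta$. Since $1/\theta$ is linear and $s\ge1$, the test space contains the indicator function of every cell. The weight provides control of the error inside a slab. All parameters in Step 4 are computed from the data and from $\bu_h$.
\end{remark}

\section{Bound-preserving technique}\label{sec3}

The bounds are built into the definition of $c_h$. What has to be shown is that they are compatible with the Galerkin equations, that is, that the scheme has a solution.

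\subsection{The flow step}

\begin{lemma}\label{lemFlow}
Let $d_0(x)\in[d_*,d^*]$, and let $\pi\in M_H$ satisfy
\begin{equation}\label{linflow}
(d_0\dot\pi,\xi)+(\lambda_h\nabla\pi,\nabla\xi)=(f,\xi)+(\bg,\nabla\xi)\qquad\forall\xi\in M_H .
\end{equation}
Then
\begin{gather}
\|\pi^n\|_{\Omega,d_0}^2-\|\pi^{n-1}\|_{\Omega,d_0}^2+a_0\big(\|\nabla\pi\|^2+\tau\|\dot\pi\|^2\big)\le2(f,\pi)+C\big(\tau\|f\|^2+\|\bg\|^2\big),\label{fl1}\\
\|\pi\|^2\le C\big(\tau\|\pi^{n-1}\|_\Omega^2+\tau^2\|\dot\pi\|^2\big),\label{fl2}
\end{gather}
where $a_0>0$ and $C$ depend only on $s,d_*,d^*,\lambda_*,\lambda^*$. There is $\gamma>0$, depending only on these numbers, for which Steps 2 and 3 have a unique solution for every $\tau>0$.
\end{lemma}

\begin{proof}
Let $\pi^\sharp=\pi(t_{n-1}^+)-\pi^{n-1}$. Taking $\xi=\pi$ gives
$$\|\pi^n\|_{\Omega,d_0}^2-\|\pi^{n-1}\|_{\Omega,d_0}^2+\|\pi^\sharp\|_{\Omega,d_0}^2+\lambda_*\|\nabla\pi\|^2\le2(f,\pi)+\lambda_*^{-1}\|\bg\|^2 .$$
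Next take $\xi=(t-t_{n-1})\pi_t$, as in \cite[Chapter 12]{Th}. By equivalence of norms for polynomials in $t$, we have $\tau\|\pi_t\|^2\le C(d_0\dot\pi,\xi)$ and $\|\nabla\xi\|\le C\|\nabla\pi\|$. Hence $\tau\|\pi_t\|^2\le C(\|\nabla\pi\|^2+\|\bg\|^2+\tau\|f\|^2)$. Since $\tau\|\dot\pi\|^2\le C(\tau\|\pi_t\|^2+\|\pi^\sharp\|_\Omega^2)$, we obtain \eqref{fl1}.

The linear map $\pi-\pi^{n-1}\mapsto\dot\pi$ on polynomials in $t$ is injective. Indeed, if $\dot\pi=0$, testing with $\pi-\pi^{n-1}$ gives $\pi^\sharp=0$, and then $\pi_t=0$. Scaling gives \eqref{fl2}.

The homogeneous version of \eqref{scP} is \eqref{linflow} with $\pi^{n-1}=0$, $d_0=d(c_h^{n-1})$, $\bg=0$ and $f=(d_0-d_h)\dot\pi$. Here $\|f\|\le\gamma\|\dot\pi\|$, so \eqref{fl1} and \eqref{fl2} give $a_0\|\dot\pi\|^2\le C(\gamma+\gamma^2)\|\dot\pi\|^2$. For small $\gamma$ this forces $\pi=0$, and \eqref{scP} is uniquely solvable. Taking $\xi=\xi(t)$ in \eqref{scP} shows that the right side of \eqref{scU} has zero spatial mean. Thus Step 3 is a projection onto a nonempty affine space.
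\end{proof}

\subsection{The transport step}

We first record the properties of the projection.

\begin{lemma}\label{lemProj}
Let $w\in W_h^1$, $c_h=P(w)$ and $\nu=w-c_h$. On each cell $K\times I_n$ the following hold.
\begin{enumerate}
\item[(a)] At every point of the closed cell, $\nu\cdot(c_h-c')\ge0$ for all $c'\in\cS$, and $\nu\cdot\beta(c_h)=0$.
\item[(b)] Almost everywhere, $\partial c_h\cdot\nu=0$ and $\partial c_h\cdot\partial'\nu=0$ for all first derivatives $\partial,\partial'$ in $x$ or $t$.
\item[(c)] The map $w\mapsto c_h$ is continuous with values in $H^1\cap C^0$.
\end{enumerate}
Moreover $|[c_h]|\le|[w]|$ and $|[\nu]|\le|[w]|$ on $\Gamma_0$.
\end{lemma}

\begin{proof}
For any $w\in\mathbb R^N$ we have the well-known formula $P(w)_j=(w_j-\mu)^+$, where $\mu$ is the root of $\sum_j(w_j-\mu)^+=1$, namely
\begin{equation}\label{mu}
\mu=\max_{\emptyset\ne J\subset\{1,\dots,N\}}\frac1{|J|}\Big(\sum_{j\in J}w_j-1\Big).
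\end{equation}
This gives (c), because the maximum of two functions is a continuous operation in $H^1$ and in $C^0$. Put $l_j=(\mu-w_j)^+$, so that $\nu_j=\mu-l_j$ and $l_jc_{h,j}=0$. Then $\nu\cdot(c_h-c')=\sum_jl_jc'_j\ge0$. Also $\sum_j\beta_j(c_h)=0$ and $l_j\beta_j(c_h)=0$. This proves (a).

The derivative $\partial c_{h,j}$ vanishes almost everywhere on $\{c_{h,j}=0\}$, and $l_j$ vanishes on the open set $\{c_{h,j}>0\}$. Hence $l_j\,\partial c_{h,j}=\partial'l_j\,\partial c_{h,j}=0$ almost everywhere. Since $\sum_j\partial c_{h,j}=0$, (b) follows. Finally, both $P$ and $I-P$ are nonexpansive.
\end{proof}

For $y$ Lipschitz on each cell, integration by parts with $\theta'=-\Lambda_n\theta^2$ gives, after dropping the nonnegative jump terms,
\begin{equation}\label{energy}
A(y,\theta y)\ge\tfrac12\theta(t_n)\|y^n\|_{\Omega,\phi}^2-\tfrac12\|y^{n-1}\|_{\Omega,\phi}^2+\tfrac12\big((\Lambda_n\theta\phi-\nabla\cdot\bu_h)\theta,|y|^2\big).
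\end{equation}
Put $J^2=\langle\theta h_e^{-1},|[w]|^2\rangle$. By \eqref{trace} and the definition of $\alpha$, for any such $y$,
\begin{equation}\label{face}
\big|\big\langle\theta\{\Pi(\bD_h\nabla y)\}\cdot\bn_e,[c_h]\big\rangle\big|\le\tfrac14(\bD_h\nabla y,\theta\nabla y)+(\alpha-1)J^2 .
\end{equation}
The next lemma is used for both existence and accuracy. The function $V$ in it need not take values in $\cS$.

\begin{lemma}\label{lemKey}
Suppose that $c_h^{n-1}$ takes values in $\cS$. Let $w,V\in W_h^1$ with $V$ continuous in $x$, and put $y=c_h-V$, $v=\theta(w-V)$. Then
\begin{equation}\label{key}
\begin{aligned}
\cB(w,v)\ge{}&A(c_h,\theta y)+(F(c_h;\bu_h),\theta y)+(\bD_h\nabla c_h,\theta\nabla y)+\langle\theta\sigma,[c_h]\rangle\\
&+\alpha J^2-\tfrac12\langle\theta\epsilon_e,|\sigma|\rangle+\tfrac12\|v-\bar v\|^2-\tfrac12\|\theta y\|^2 .
\end{aligned}
\end{equation}
\end{lemma}

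\begin{proof}
We have $v=\theta y+\theta\nu$. By Lemma \ref{lemProj}(b), the volume term of $A(c_h,\theta\nu)$ vanishes, and so does $(\bD_h\nabla c_h,\theta\nabla\nu)$. By Lemma \ref{lemProj}(a) with $c'=c_h^{n-1}$, $c_h^\uparrow$ and $\tilde c$, the two jump terms of $A(c_h,\theta\nu)$ and the term $(F(c_h;\bu_h),\theta\nu)$ are nonnegative. On the faces $[v]=\theta[w]$, and
$$\hat\sigma\cdot[w]=\sigma\cdot[c_h]+\frac\alpha{h_e}|[w]|^2+\frac{\epsilon_e^2\,\sigma\cdot[\nu]}{|[w]|^2+\epsilon_e^2}.$$
The last term is at least $-\frac12\epsilon_e|\sigma|$, since $|[\nu]|\le|[w]|$. Finally,
$$(\theta\nu,v-\bar v)=\|v-\bar v\|^2-(\theta y,v-\bar v)\ge\tfrac12\|v-\bar v\|^2-\tfrac12\|\theta y\|^2 .\qedhere$$
\end{proof}

These lemmas lead to our first main result.

\begin{theorem}\label{thmBP}
Let $k,\ell,s\ge1$, the meshes and $\tau>0$ be arbitrary, and let $c_h^{n-1}$ take values in $\cS$. Then Steps 1--3 determine $p_h$ and $\bu_h$ uniquely, and \eqref{scC} has at least one solution. Every solution satisfies
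$$0\le c_{h,j}\le1,\qquad\sum_{j=1}^Nc_{h,j}=1$$
throughout the slab and at $t_n$. Moreover, for each $j$ and each $K\in\Omega_h$ with outer normal $\bn_K$,
\begin{multline}\label{balance}
\int_K\phi\,(c_{h,j}^n-c_{h,j}^{n-1})+\int_{I_n}\int_{\partial K\setminus\partial\Omega}\big(c_{h,j}^\uparrow\bu_h-\hat\sigma_j\bn_e\big)\cdot\bn_K\\
=\int_{I_n}\int_K\big(q^+\tilde c_j-q^-c_{h,j}-\phi z_jc_{h,j}\,p_t^*\big),
\end{multline}
where $p_t^*=(q-\nabla\cdot\bu_h)/d(c_h)$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lemFlow}, and the bounds hold because $c_h=P(w)$. To get \eqref{balance}, take for $v$ the indicator function of $K$ times the $j$th unit vector, and integrate $\bu_h\cdot\nabla c_{h,j}$ by parts. The last term of \eqref{scC} vanishes, and
$$F_j(c_h;\bu_h)-c_{h,j}\nabla\cdot\bu_h=\phi z_jc_{h,j}p_t^*+q^-c_{h,j}-q^+\tilde c_j .$$

It remains to prove existence. In this proof $C$ may depend on $\tau$, the meshes and $\bu_h$. The form $\cB(w,v)$ vanishes if all components of $v$ are equal. So it suffices to consider test functions whose components sum to zero, and the system is square. It is continuous in $w$ by Lemma \ref{lemProj}(c).

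Apply \eqref{key} with $V=c_*=(1/N,\dots,1/N)$. Then $|y|\le1$ and $\nabla y=\nabla c_h$, and $A(c_h,\theta y)=A(y,\theta y)\ge-C$ by \eqref{energy}. By \eqref{trace}, $\frac12\langle\theta\epsilon_e,|\sigma|\rangle\le\frac14(\bD_h\nabla y,\theta\nabla y)+C$. Together with \eqref{face}, this gives
\begin{equation}\label{coerc}
\cB(w,v)\ge J^2+\tfrac12\|v-\bar v\|^2-C,\qquad v=\theta(w-c_*).
\end{equation}
By Brouwer's theorem, for each $\varepsilon>0$ there is $w_\varepsilon\in W_h^1$ with
$$\cB(w_\varepsilon,v)+\varepsilon(w_\varepsilon-c_*,v)=0\qquad\forall v\in\theta W_h .$$
By \eqref{coerc}, $\varepsilon\|w_\varepsilon-c_*\|^2\le C$, so $\cB(w_\varepsilon,v)\to0$ for each $v$ as $\varepsilon\to0$. Also by \eqref{coerc}, the jumps of $\theta(w_\varepsilon-c_*)$ and its deviations from the cell means are bounded. These quantities form a seminorm on the finite-dimensional space $\theta W_h$ which vanishes only on constants. Hence
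$$w_\varepsilon=\omega_\varepsilon+b/\theta ,$$
where $\omega_\varepsilon$ is bounded in $W_h^1$ and $b=b(\varepsilon)\in\mathbb R^N$ is a constant vector whose components sum to zero.

The vector $b$ may be unbounded, for instance if a component is absent. We replace it by a bounded one. Let $R=1+2\sup_\varepsilon\|\omega_\varepsilon\|_\infty$, let $b_i$ be the largest entry of $b$, and put $b_j'=\max\{b_j,b_i-R\}$. Suppose that $b'_j\ne b_j$. Since $1/\theta\ge1$, the $j$th components of both $\omega_\varepsilon+b/\theta$ and $\omega_\varepsilon+b'/\theta$ are at most $w_{\varepsilon,i}-1$, which is at most $\mu(w_\varepsilon)$ by \eqref{mu}. So the two functions have the same root $\mu$ and the same projection. Subtracting the mean of its entries from $b'$ does not change the projection either, and gives a vector $b''$ with $|b''_j|\le R$.

Put $w'_\varepsilon=\omega_\varepsilon+b''/\theta\in W_h^1$. Passing from $w_\varepsilon$ to $w'_\varepsilon$ leaves $c_h$, $[w]$ and $[\nu]$ unchanged, and changes $\theta\nu$ by a constant. Therefore $\cB(w'_\varepsilon,v)=\cB(w_\varepsilon,v)\to0$. The family $w'_\varepsilon$ is bounded, and any limit point solves \eqref{scC}.
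\end{proof}

In particular, the cell averages of $\phi c_{h,j}^n$ lie between $0$ and the cell average of $\phi$. This is the conclusion of \cite[Theorems 3.2 and 3.4]{GY}, now without any condition on the time step.

\section{Error estimates}\label{sec4}

Put
$$E=h^k+H^\ell+\tau^s,\qquad\kappa=H+\sqrt\tau .$$
In this section we make the following assumptions.
\begin{enumerate}
\item[(A1)] The porosity is Lipschitz. Problem \eqref{model} has a solution with $c\in\cS$ such that $p,\bu,c$ are of class $C^{1+\max\{k,\ell,s\}}$ on $\overline\Omega\times[0,T]$ and $\bD\nabla c\in L^\infty(0,T;W^{k,\infty}(\Omega))$.
\item[(A2)] For all $x,\bv,\bv'$ we have $\bD(x,\bv)-\bD(x,\bv')=\bD(x,\bv)^{1/2}{\bf M}$ for some matrix ${\bf M}$ with $|{\bf M}|\le L_D|\bv-\bv'|$.
\item[(A3)] The mesh $\Omega_h$ is shape regular and $\Omega_H$ is shape regular and quasi-uniform. Either (I) $\Omega_H=\Omega_h$ and $\ell=k$, or (II) $h\le H^2$.
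\item[(A4)] The function $p_h^0$ is the Lagrange interpolant of $p_0$, and $\|c_h^i-c(t_i)\|_\Omega\le C_0E$ for $1-s\le i<0$. Here $c$ is extended to $t<0$ by its Taylor polynomial of degree $s-1$.
\end{enumerate}
Condition (A2) holds with $L_D=0$ for any positive semidefinite $\bD$ independent of $\bu$. It also holds if $\bD$ is Lipschitz in $\bu$ and uniformly positive definite, as is \eqref{bear} for $d_{mol}>0$. The second part of (A4) is the usual starting condition for a multistep method, and is void for $s=1$.

Constants $C$ are now independent of $h,H,\tau,n$ and of the choice of the solution in Step 4. They depend on $\bD$ only through $L_D$, an upper bound for $\bD$ on bounded sets, and the norms in (A1). We write $d$, $\lambda$, $\bD$ for the coefficients evaluated at the exact solution.

Let $\tilde p\in M_H$ be obtained from $p$ by Lagrange interpolation in space and the Gauss--Radau projection in time \cite[Chapter 12]{Th}. Thus $\tilde p^n$ interpolates $p(t_n)$, and $\dot{\tilde p}$ is the $L^2(I_n)$ projection of the interpolant of $p_t$. Let $\tilde\bu\in{\bf U}_H$ be the $L^2(I_n)$ projection of the Raviart--Thomas interpolant of $\bu$. Then $\nabla\cdot\tilde\bu=\Pi_H\nabla\cdot\bu$, and pointwise
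$$|\tilde p-p|+|\nabla(\tilde p-p)|+|\dot{\tilde p}-p_t|+|\tilde\bu-\bu|+|\nabla\cdot(\tilde\bu-\bu)|\le CE .$$
Define $\pi=p_h-\tilde p$, $\rho=\dot\pi$, $\bd=\bu_h-\bu$, and
$$Y_n=E^2+\max_{1-s\le i\le n}\|c_h^i-c(t_i)\|_\Omega^2+\max_{0\le i\le n}\|\pi^i\|_\Omega^2,\qquad
X_n=\|\nabla\pi\|^2+\kappa^2\|\rho\|^2 ,$$
the norms in $X_n$ being taken on the $n$th slab. We have $\pi^0=0$, and we set $X_0=0$. In the next four lemmas we assume that $\kappa$ is sufficiently small and that
\begin{equation}\label{ind}
Y_{n-1}\le H^m\kappa^2 .
\end{equation}
Since $Y_i$ is nondecreasing, \eqref{ind} then holds at all earlier steps as well.

\subsection{Pressure and velocity}

With $d_0=d(c(t_{n-1}))$, the error $\pi$ satisfies \eqref{linflow} for
$$f=d\,p_t-d_h\dot{\tilde p}+(d_0-d_h)\rho,\qquad \bg=\lambda\nabla p-\lambda_h\nabla\tilde p .$$

\begin{lemma}\label{lemP}
Under \eqref{ind},
\begin{gather}
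\|f\|^2\le C(\tau Y_{n-1}+X_n),\qquad\|\bg\|^2\le C\tau Y_{n-1},\label{fg}\\
\|\pi^n\|_\Omega^2+\sum_{i=1}^nX_i\le C\tau\sum_{i=1}^nY_{i-1},\label{P1}\\
\|\pi\|^2+\tau^2\|\rho\|^2\le C\tau Y_{n-1},\qquad X_n\le C\tau\kappa^{-2}Y_{n-1}.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
Since $P$ is nonexpansive and $c\in\cS$, we have $\|\hat c-c\|_\Omega\le CY_{n-1}^{1/2}$ on $I_n$. For small $\tau$ we have $d=d_0+T_\gamma(d-d_0)$, and $T_\gamma$ is Lipschitz. Therefore
$$\|d_h-d\|_\Omega+\|\lambda_h-\lambda\|_\Omega\le CY_{n-1}^{1/2}\quad\text{on }I_n .$$
By an inverse inequality and \eqref{ind},
$$\|(d_0-d_h)\rho\|\le C\big(\tau+Y_{n-1}^{1/2}H^{-m/2}\big)\|\rho\|\le C\kappa\|\rho\|,$$
and \eqref{fg} follows. Taking $\xi=\rho$ in \eqref{linflow} and using $\|\nabla\rho\|\le CH^{-1}\|\rho\|$, we get
\begin{equation}\label{fl3}
H^2\|\rho\|^2\le C\big(\|\nabla\pi\|^2+\|\bg\|^2+H^2\|f\|^2\big).
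\end{equation}
Adding a small multiple of \eqref{fl3} to \eqref{fl1} gives, for some $a_1>0$,
$$\|\pi^n\|_{\Omega,d_0}^2-\|\pi^{n-1}\|_{\Omega,d_0}^2+a_1X_n\le2\|f\|\|\pi\|+C\big(\kappa^2\|f\|^2+\|\bg\|^2\big).$$
By \eqref{fl2}, $\|\pi\|^2\le C\tau(Y_{n-1}+X_n)$. With \eqref{fg} and Young's inequality, the right side is thus at most $\frac12a_1X_n+C\tau Y_{n-1}$ for small $\kappa$. In particular $\|\pi^n\|_\Omega^2+X_n\le CY_{n-1}$, which gives the first part of \eqref{P2}. Changing the weight of $\pi^n$ from $d_0$ to $d(c(t_n))$ costs at most $C\tau Y_{n-1}$. Summing over the steps gives \eqref{P1}.

If $\tau\ge H^2$, then $\kappa^2\le4\tau$, and the second part of \eqref{P2} follows from $X_n\le CY_{n-1}$. If $\tau<H^2$, then $\kappa\le2H$ and $\|\nabla\pi\|^2\le CH^{-2}\|\pi\|^2\le C\tau\kappa^{-2}Y_{n-1}$. By \eqref{fl3} and \eqref{fg}, $X_n\le C\tau\kappa^{-2}Y_{n-1}+C\kappa^2X_n$, and the last term can be absorbed.
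\end{proof}

\begin{lemma}\label{lemU}
Under \eqref{ind},
\begin{gather}
\|\bd\|^2+\|\nabla\cdot\bd+d\rho\|^2\le C(X_n+\tau Y_{n-1}),\label{U1}\\
\|\bu_h\|_\infty\le C,\qquad\tau\sum_{i=1}^n\Lambda_i^2\le C .\label{U2}
\end{gather}
\end{lemma}

\begin{proof}
Put $f_1=d\,p_t-d_h\dot p_h=f-d_0\rho$. By \eqref{scU} and \eqref{scP},
\begin{equation}\label{div}
\nabla\cdot(\bu_h-\tilde\bu)=\Pi_Hf_1,\qquad(f_1,\xi)+(\bu^*-\bu,\nabla\xi)=0\quad\forall\xi\in M_H .
\end{equation}
Since $\bu^*-\bu=\bg-\lambda_h\nabla\pi$, \eqref{fg} gives $\|\bu^*-\bu\|^2+\kappa^2\|f_1\|^2\le C(X_n+\tau Y_{n-1})$.

Let $\chi_a$ be the hat function of a vertex $a$ of $\Omega_H$. By \eqref{div}, the function
$$f_a=\Pi_H\big(\chi_af_1+(\bu^*-\bu)\cdot\nabla\chi_a\big)$$
has zero mean on the patch of $a$ at each time. So $f_a=\nabla\cdot\bv_a$ for some $\bv_a\in{\bf U}_H$ supported in the patch, with $\|\bv_a\|\le CH\|f_a\|$. This is the usual patch construction \cite{BS}: one matches the cell means by lowest-order fields across the inner faces of the patch, and the higher moments by fields interior to the cells. Since $\sum_af_a=\Pi_Hf_1$, the field $\tilde\bu+\sum_a\bv_a$ satisfies \eqref{scU}. The patches have bounded overlap, so the definition of $\bu_h$ gives
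$$\|\bu_h-\bu^*\|\le\|\tilde\bu-\bu^*\|+C\big(H\|f_1\|+\|\bu^*-\bu\|\big).$$
This proves the bound for $\|\bd\|$. Next,
$$\nabla\cdot\bd+d\rho=\nabla\cdot(\tilde\bu-\bu)+\Pi_Hf+\big(d\rho-\Pi_H(d_0\rho)\big).$$
The last term has norm at most $C(H+\tau)\|\rho\|$, because $d$ is Lipschitz and $\Pi_H$ reproduces $\rho$ on each cell. This proves \eqref{U1}.

By \eqref{U1}, \eqref{P2} and \eqref{ind}, $\|\bu_h-\tilde\bu\|^2\le C\tau\kappa^{-2}Y_{n-1}\le C\tau H^m$. The inverse inequality in space and time gives $\|\bu_h\|_\infty\le C$. In the same way,
$$\Lambda_n^2\le C+C\|\Pi_Hf_1\|_\infty^2\le C+C\tau^{-1}H^{-m}\big(\tau Y_{n-1}+\kappa^{-2}X_n\big).$$
By \eqref{P1} and \eqref{ind}, $\sum_{i\le n}X_i\le CH^m\kappa^2$, which completes the proof of \eqref{U2}.
\end{proof}

It follows that $\bD_h$ and $\alpha$ are bounded and that $\tau\Lambda_n\le C\sqrt\tau\le1$. Hence $\frac12\le\theta\le1$.

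\subsection{Concentration}

The error equation for $c$ contains $\beta(c)\nabla\cdot\bd$. By \eqref{U1} this is essentially $-\beta(c)d\rho$, and $\rho$ is controlled only with the small factor $\kappa$. We cancel this term by our choice of the comparison function.

Let $\hat\pi(t)=\pi^{n-1}+\int_{t_{n-1}}^t\rho$ be the reconstruction of \cite{MN}. It has degree $s$ in $t$, and $\hat\pi(t_n)=\pi^n$. Let $\mathcal I$ be the Lagrange interpolation of degree $k$ on $\Omega_h$ and degree $s$ on $I_n$, with $t_{n-1}$ and $t_n$ among the nodes. Define
$$B=(z\cdot c)\,\beta(c),\qquad\psi=\mathcal I(B\hat\pi),\qquad V=\mathcal Ic-\psi,\qquad\eta=c-V .$$
Then $\phi B=d\,\beta(c)$, and the components of $B$ sum to zero. So $V\in W_h^1$, and $V$ is continuous on $\overline\Omega\times[0,t_n]$. Put
$$Z_n=X_n+X_{n-1}+\tau Y_{n-1}.$$

\begin{lemma}\label{lemV}
Under \eqref{ind},
\begin{equation}\label{V1}
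\|\eta(t_i)\|_\Omega\le C(E+\|\pi^i\|_\Omega)\quad(0\le i\le n),\qquad\|\eta\|^2\le C\tau Y_{n-1},\qquad\|\nabla\eta\|^2\le CZ_n .
\end{equation}
Moreover,
\begin{equation}\label{V2}
\phi V_t+\bu_h\cdot\nabla V+F(c;\bu_h)=\nabla\cdot(\bD\nabla c)+G,\qquad\|G\|^2\le CZ_n .
\end{equation}
\end{lemma}

\begin{proof}
The function $c-\mathcal Ic$ and its first derivatives are bounded pointwise by $CE$. By \eqref{P2}, $\|\hat\pi\|^2\le C\tau Y_{n-1}$. Since $\hat\pi$ depends linearly on $\pi$ and $\pi^{n-1}$, scaling in time gives
$$\|\nabla\hat\pi\|^2\le C\big(\|\nabla\pi\|^2+\tau\|\nabla\pi^{n-1}\|_\Omega^2\big)\le C(X_n+X_{n-1}).$$
Write $|\cdot|_K$ for the maximum norm on $K\times I_n$, $K\in\Omega_h$. Since $h\le H$ and $\Omega_H$ is quasi-uniform,
\begin{equation}\label{loc}
\sum_K\tau|K|\,|\xi|_K^2\le C\|\xi\|^2
\end{equation}
for piecewise polynomials $\xi$ of fixed degree on $\Omega_H\times I_n$, and similarly at a fixed time. Stability of the interpolation gives $|\psi|_K\le C|\hat\pi|_K$ and $|\nabla\psi|_K\le C(|\hat\pi|_K+|\nabla\hat\pi|_K)$. This proves \eqref{V1}.

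Let $B_0=B(\cdot,t_{n-1})$, and let $\mathcal I_x$ be the interpolation in space. Then $\psi=\mathcal I_x(B_0\hat\pi)+\mathcal I((B-B_0)\hat\pi)$ and $|B-B_0|\le C\tau$. An inverse inequality in time gives
$$|\psi_t-B\rho|_K\le C|\hat\pi|_K+C\tau|\rho|_K+|\mathcal I_x(B_0\rho)-B_0\rho|_K .$$
In case (I), $\mathcal I_x$ reproduces $\rho$ and $B_0$ is Lipschitz, so the last term is at most $Ch|\rho|_K$. In case (II) it is at most $Ch(|\rho|_K+|\nabla\rho|_K)$, and $h\|\nabla\rho\|\le ChH^{-1}\|\rho\|\le CH\|\rho\|$. In both cases \eqref{loc} gives
$$\|\psi_t-B\rho\|^2\le C\big(\|\hat\pi\|^2+\kappa^2\|\rho\|^2\big)\le CZ_n .$$
Now $F(c;\bu_h)=F(c;\bu)-\beta(c)\nabla\cdot\bd$. By \eqref{noncons}, the identity in \eqref{V2} holds with
$$G=\bd\cdot\nabla c-\bu_h\cdot\nabla\eta-\phi(c-\mathcal Ic)_t-\phi(\psi_t-B\rho)-\beta(c)(\nabla\cdot\bd+d\rho).$$
The bound for $G$ follows from the estimates above and Lemma \ref{lemU}.
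\end{proof}

\begin{lemma}\label{lemC}
Let $w$ be any solution of \eqref{scC}, and put $y=c_h-V$ and $y^i=c_h^i-V(t_i)$. Under \eqref{ind},
\begin{equation}\label{C1}
\|y^n\|_{\Omega,\phi}^2-\|y^{n-1}\|_{\Omega,\phi}^2+\tfrac14\big(\|y\|^2+\|\bD_h^{1/2}\nabla y\|^2+J^2\big)\le C\big(X_n+X_{n-1}+\tau\Lambda_nY_{n-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{key}, whose left side is zero. Since $V$ has no jumps,
$$A(c_h,\theta y)=A(y,\theta y)+(\phi V_t+\bu_h\cdot\nabla V,\theta y),\qquad[y]=[c_h].$$
Insert \eqref{V2} and integrate $\nabla\cdot(\bD\nabla c)$ by parts on each cell. This gives $T_1+T_2\le0$, where
\begin{align*}
T_1&=A(y,\theta y)+\big(F(c_h;\bu_h)-F(c;\bu_h),\theta y\big)+(G,\theta y)-\tfrac12\|\theta y\|^2,\\
T_2&=(\bD_h\nabla c_h-\bD\nabla c,\theta\nabla y)+\big\langle\theta(\sigma-\bD\nabla c\cdot\bn_e),[c_h]\big\rangle+\alpha J^2-\tfrac12\langle\theta\epsilon_e,|\sigma|\rangle .
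\end{align*}

Consider $T_1$, and put $S=\|\theta^{1/2}y\|^2$. Since $\theta\ge\frac12$, the definition of $\Lambda_n$ shows that the last term of \eqref{energy} is at least $(1+\frac32L_n)S$. Since $c_h-c=y-\eta$, the second term of $T_1$ is at least $-\frac32L_nS-\frac12L_n\|\eta\|^2$. The last two terms together are at least $-\frac34S-\|G\|^2$. By Lemma \ref{lemV},
$$T_1\ge\tfrac12\theta(t_n)\|y^n\|_{\Omega,\phi}^2-\tfrac12\|y^{n-1}\|_{\Omega,\phi}^2+\tfrac14S-C(Z_n+\tau\Lambda_nY_{n-1}).$$

Now consider $T_2$, and put $Q=(\bD_h\nabla y,\theta\nabla y)$. By (A2), \eqref{U1} and \eqref{V1},
$$\bD_h\nabla c_h-\bD\nabla c=\bD_h\nabla y+\bD_h^{1/2}{\bf R},\qquad{\bf R}={\bf M}\nabla c-\bD_h^{1/2}\nabla\eta,\qquad\|{\bf R}\|^2\le CZ_n .$$
So the first term of $T_2$ is at least $\frac34Q-CZ_n$. On the faces,
$$\sigma-\bD\nabla c\cdot\bn_e=\big\{\Pi(\bD_h\nabla y)+\Pi(\bD_h^{1/2}{\bf R})+(\Pi-I)(\bD\nabla c)\big\}\cdot\bn_e .$$
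We use \eqref{face} for the first part, \eqref{trace} for the second, and the pointwise bound $Ch^k$ for the third. Since $|[c_h]|\le|[w]|$, the second term of $T_2$ is at least $-\frac14Q-(\alpha-\frac12)J^2-CZ_n$. Finally, by \eqref{trace},
$$\tfrac12\langle\theta\epsilon_e,|\sigma|\rangle\le Ch^{2k}\sqrt\tau\,\|\bD_h\nabla c_h\|\le Ch^{2k}\sqrt\tau\,\big(Q^{1/2}+Z_n^{1/2}+\sqrt\tau\big)\le\tfrac14Q+CZ_n .$$
Thus $T_2\ge\frac14Q+\frac12J^2-CZ_n$.

Multiply $T_1+T_2\le0$ by $2/\theta(t_n)=2(1+\tau\Lambda_n)\in[2,4]$. Since $\|y^{n-1}\|_\Omega^2\le CY_{n-1}$ by \eqref{V1}, and $\Lambda_n\ge4/\phi_*$, we obtain \eqref{C1}.
\end{proof}

We can now prove the second main result. Write $\Omega_T=\Omega\times(0,T)$ and
\begin{align*}
{\rm Err}={}&\max_{0\le t_n\le T}\big(\|c_h^n-c(t_n)\|_\Omega+\|p_h^n-p(t_n)\|_\Omega\big)+\|c_h-c\|_{L^2(\Omega_T)}+\|\bu_h-\bu\|_{L^2(\Omega_T)}\\
&+\|\nabla(p_h-p)\|_{L^2(\Omega_T)}+\|\bD_h^{1/2}\nabla(c_h-c)\|_{L^2(\Omega_T)}+\|h_e^{-1/2}[c_h]\|_{L^2(\Gamma_0\times(0,T))}.
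\end{align*}

\begin{theorem}\label{thmErr}
Assume (A1)--(A4). There are $\varepsilon_0>0$ and $C$ such that, if
\begin{equation}\label{small}
h^k+H^\ell+\tau^s\le\varepsilon_0H^{m/2}\big(H+\sqrt\tau\big),
\end{equation}
then every solution of the scheme satisfies
$${\rm Err}\le C\big(h^k+H^\ell+\tau^s\big).$$
The constants involve no positive lower bound for $\bD$ or for the concentrations.
\end{theorem}

\begin{proof}
By \eqref{small}, $E\le C\varepsilon_0$, so $\kappa$ is small if $\varepsilon_0$ is. By (A4), $Y_0\le CE^2$, so \eqref{ind} holds for $n=1$. Suppose that it holds for some $n$. Sum \eqref{C1} over the first $n$ steps and use \eqref{P1}. Since $c_h^n-c(t_n)=y^n-\eta(t_n)$, \eqref{V1} gives
$$Y_n\le CE^2+C\tau\sum_{i=1}^n\Lambda_iY_{i-1}.$$
By \eqref{U2} and the Cauchy--Schwarz inequality, $\tau\sum_{i\le n}\Lambda_i\le C$. Gronwall's lemma yields $Y_n\le C_*E^2$, with $C_*$ independent of $n$ and $\varepsilon_0$. If $C_*\varepsilon_0^2\le1$, then \eqref{small} gives \eqref{ind} for $n+1$. By induction, $Y_n\le C_*E^2$ for all $t_n\le T$. The other terms of Err are bounded by summing \eqref{U1}, \eqref{V1} and \eqref{C1} over $n$ and using \eqref{P1}.
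\end{proof}

Condition \eqref{small} can always be met by the choice of the pressure space.

\begin{corollary}\label{cor}
Let $k,s\ge1$ and $m\ge1$, and assume (A1), (A2) and (A4).
\begin{enumerate}
\item[(a)] Fix $\ell\ge2k$ with $\ell>1+m/2$. Given any shape-regular $\Omega_h$ and any $\tau$, take a shape-regular quasi-uniform $\Omega_H$ with $h^k+\tau^s\le H^\ell\le C_1(h^k+\tau^s)$. Then
$${\rm Err}\le C(h^k+\tau^s)$$
for all sufficiently small $h$ and $\tau$, with no relation between them.
\item[(b)] If $k>1+m/2$ and $\tau^s\le C_1h^k$, the same bound holds for small $h$ with a single shape-regular quasi-uniform mesh and $\ell=k$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $h\le H^{\ell/k}\le H^2$ for $H\le1$, so case (II) holds. In (b), case (I) holds. In both cases $E\le CH^\ell=o(H^{1+m/2})$, which gives \eqref{small}.
\end{proof}

\begin{remark}
A single mesh also suffices for $k=2$. Condition \eqref{small} holds for small $h$ if $m\le2$, $s=2$ and $\tau=h$, and also if $m=3$, $s=3$ and $\tau=h^{2/3}$.
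\end{remark}

\begin{remark}
The term $\frac12\|v-\bar v\|^2$ in \eqref{key} was not used in Lemma \ref{lemC}. Therefore the balance law \eqref{balance} and Theorem \ref{thmErr} remain valid if \eqref{scC} is solved only up to a residual with $|\cB(w,v)|\le C\sqrt\tau\,E\,\|v-\bar v\|$ for all $v\in\theta W_h$.
\end{remark}

\section{Concluding remarks}\label{sec5}

We have constructed DG methods of arbitrary order for multicomponent compressible miscible displacement. They preserve the physical bounds and the local balance laws for every time step, and they converge at the rate $h^k+\tau^s$ even when components or the diffusion vanish.

Several questions remain. In $L^2$ we prove order $k$ for the concentration, whereas unconstrained DG methods reach $k+1$ for diffusion and $k+\frac12$ for pure transport. Theorem \ref{thmBP} covers the tensor \eqref{bear} with $d_{mol}=0$, but Theorem \ref{thmErr} does not. We have not proved uniqueness in Step 4, which is why all statements are made for every solution. Finally, in cells where the projection is active the integrands are only piecewise smooth. Efficient quadrature and nonlinear solvers for these cells, and numerical experiments, are left for future work.

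\end{document}
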